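\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}

\title[Legendrian isotopies of small oscillation energy]{A Formula for Legendrian Isotopies of Small Oscillation Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cant's theorem that certain contactizations contain closed Legendrians which can be disjoined by strict isotopies of arbitrarily small oscillation energy, and whose Shelukhin-Chekanov-Hofer pseudo-metric is degenerate. Both claims are read off from one explicit family of strict contactomorphisms. The closed exact Lagrangian needed as input is also written down explicitly, so the proof uses only calculus with differential forms.
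\end{abstract}

\section{Introduction}

Contact manifolds in this note are non-empty, cooriented and without boundary. Let $\Lambda$ be a closed manifold and let $i_t:\Lambda\to(Y,\alpha)$, $t\in[0,1]$, be a path of Legendrian embeddings. Its \emph{contact Hamiltonian} is $h_t=\alpha(\partial_t i_t)$. Its \emph{length} and \emph{oscillation energy} are, respectively,
\[
\int_0^1\max_\Lambda|h_t|\,\d t
\qquad\text{and}\qquad
\int_0^1\big(\max_\Lambda h_t-\min_\Lambda h_t\big)\,\d t .
\]
The infimal length of a path between two unparametrized Legendrians is their \emph{Shelukhin-Chekanov-Hofer pseudo-distance} $\mathrm{dist}_\alpha$; see \cite{She17,RZ20}. It is non-degenerate when $Y$ is closed \cite{DRS21}. A contact isotopy is \emph{strict} if it preserves $\alpha$.

\subsection{Disjoinment in contactizations}

Write $SY=(0,\infty)\times Y$ for the symplectization, with radial coordinate $r$ and Liouville form $\lambda=r\alpha$. Following \cite{Can23}, call $Y$ \emph{exotic} if $SY$ contains a non-empty closed embedded exact Lagrangian. The \emph{contactization} built from $(Y_0,\alpha_0)$ and $Y_1$ is
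\[
Q=Y_0\times SY_1,\qquad A=\alpha_0-\lambda_1,
\]
where $\lambda_1$ is the Liouville form of $SY_1$. We prove \cite[Theorem 2]{Can23} in the following form.

\begin{theorem}\label{thm:main}
There is an exotic $Y_1$ such that, for every $(Y_0,\alpha_0)$, the contactization $(Q,A)$ contains disjoint closed connected Legendrians $\Lambda,\Lambda'$ with these properties:
\begin{enumerate}
\item[(i)] no Reeb chord runs between $\Lambda$ and $\Lambda'$, in either direction;
\item[(ii)] there are strict contact isotopies $\Psi_t$ of $Q$ with $\Psi_0=\id$ and $\Psi_1(\Lambda)=\Lambda'$, for which the length and oscillation energy of $\Psi_t(\Lambda)$ are arbitrarily small.
\end{enumerate}
In particular $\mathrm{dist}_A(\Lambda,\Lambda')=0$, so $\mathrm{dist}_A$ is degenerate on the isotopy class of $\Lambda$. If the Reeb flow of $\alpha_0$ is complete, the same holds for every exotic $Y_1$.
\end{theorem}

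Rosen and Zhang \cite{RZ20} proved that, on the isotopy class of a closed connected Legendrian, the pseudo-metric is either non-degenerate or identically zero. As in \cite{Can23}, this gives:

\begin{cor}
The pseudo-metric $\mathrm{dist}_A$ vanishes on the whole isotopy class of $\Lambda$.
\end{cor}

\subsubsection{Comparison with earlier proofs}

The underlying idea is Sikorav's, recorded in \cite[\S4]{Che00}. Two disjoint exact Lagrangians can be carried together far down the symplectization, where it is cheap to move one onto the other. Cant \cite{Can23} applied this to contactizations, and Nakamura \cite{Nak23} did so independently for $Y_0=\R$, with any complete Liouville manifold as second factor.

Both authors obtain cheap Hamiltonian isotopies from the isotopy extension theorem and then lift them to $Q$. The endpoint of such a lift is known only up to a Reeb translation, which varies with the isotopy. Cant bounds these translations by an action estimate and passes to a subsequence. Nakamura uses their continuity in a parameter, and argues separately according to whether they subconverge or diverge. More recently, del Pino and Nakamura \cite{dPN26} found many further examples of vanishing in overtwisted manifolds, by means of quantitative $h$-principles.

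We keep Sikorav's rescaling, but build it from a primitive of the symplectic form that vanishes on both Lagrangians. Changing the primitive in this way is a standard device. Here it yields a closed formula for the contact isotopy, whose endpoint is exactly the same Legendrian at every scale. No isotopy extension theorem, action estimate or limiting argument is needed.

\subsection{An elementary exotic manifold}

Exotic manifolds were first found by Muller \cite{Mul90}. Murphy \cite{Mur13} produced many in dimensions at least five, using the $h$-principle for Lagrangian caps. Dimitroglou Rizell \cite{DR23} showed that all overtwisted three-manifolds are exotic, using positive loops of stabilized knots. The last sentence of Theorem~\ref{thm:main} applies to all of these, including the compact ones. To keep the proof independent of those results, we construct an example directly.

\begin{prop}\label{prop:torus}
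A covering space of an open subset of $(S^1\times\R^2,\d z+p\,\d\theta)$ has an embedded exact Lagrangian torus in its symplectization.
\end{prop}

The torus is a lift of an explicit immersed one, and the cover is chosen to separate its double points.

\section{Proofs of Theorems}

The main argument is \S\ref{sec:complete}. It treats complete Reeb flows, which is the setting implicit in the proof in \cite{Can23}. Proposition~\ref{prop:torus} is proved in \S\ref{sec:torus}. In \S\ref{sec:incomplete} we deduce the case of an arbitrary form $\alpha_0$.

\subsection{Proof of Theorem \ref{thm:main} for complete Reeb flows}\label{sec:complete}

Let $\rho$ be the Reeb flow of $\alpha_0$, and abbreviate $\lambda=\lambda_1$. For $a>0$ and $w\in SY_1$, let $aw$ be the point obtained by multiplying the radial coordinate by $a$. The map $(s,x)\mapsto\rho_s(x)$ pulls $\alpha_0$ back to $\alpha_0+\d s$, and the map $(a,w)\mapsto aw$ pulls $\lambda$ back to $a\lambda$.

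\subsubsection{The Legendrians}

Take a closed connected Lagrangian $L\subset SY_1$ with $\lambda|_L=\d f$. Take also a closed connected Legendrian $K\subset Y_0$, for instance a sphere in a Darboux chart, or a point if $\dim Y_0=1$. For $a>0$, set
\[
\Lambda_a=\{(\rho_{af(y)}(x),\,ay):x\in K,\ y\in L\}.
\]
This is an embedded copy of $K\times L$ on which $A$ restricts to $a\,\d f-a\,\d f=0$, so it is Legendrian.

Since $L$ is compact, we can fix $c>1$ with $L\cap cL=\emptyset$. Put $\Lambda=\Lambda_1$ and $\Lambda'=\Lambda_c$. They lie over disjoint subsets of $SY_1$, and the Reeb flow of $A$ moves only the $Y_0$ coordinate. This proves (i).

\subsubsection{A family of strict contactomorphisms}

Choose a compactly supported function $F$ on $SY_1$ with $F(y)=f(y)$ and $F(cy)=cf(y)$ for $y\in L$. Then $\mu=\lambda-\d F$ restricts to zero on both $L$ and $cL$.

Define the vector field $Z$ by $\d\mu(Z,\cdot)=\mu$. It is complete, because it equals the complete field $r\partial_r$ outside a compact set. Along the Lagrangians $L$ and $cL$ it is symplectically orthogonal to their tangent spaces, and hence tangent to them. So the time $-\log a$ flow $\kappa_a$ of $Z$ preserves $L$ and $cL$. Since $\mu(Z)=0$ and $\mathcal{L}_Z\mu=\mu$, the map $(a,w)\mapsto\kappa_a(w)$ pulls $\mu$ back to $\mu/a$.

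Put $G(a,w)=F(\kappa_a(w))$, and define diffeomorphisms of $Q$ by
\begin{equation}\label{eq:Phi}
\Phi_a(x,w)=\big(\rho_{aG(a,w)-F(w)}(x),\ a\,\kappa_a(w)\big).
\end{equation}
Regard $\Phi$ as a map of all three variables $(a,x,w)$. Using $\lambda=\mu+\d F$, we get
\begin{equation}\label{eq:key}
\Phi^*A=\alpha_0+\d(aG)-\d F-a\,(\mu/a+\d G)=A+G\,\d a .
\end{equation}
Thus each $\Phi_a$ is strict, and $A(\partial_a\Phi_a)=G$.

For $b\in\{1,c\}$, the Legendrian $\Lambda_b$ consists of the points $(\rho_{F(w)}(x),w)$ with $x\in K$ and $w\in bL$. The map $\Phi_a$ sends such a point to $(\rho_{aF(w')}(x),aw')$, where $w'=\kappa_a(w)$ again ranges over $bL$. Therefore
\begin{equation}\label{eq:pair}
\Phi_a(\Lambda_1)=\Lambda_a\qquad\text{and}\qquad\Phi_a(\Lambda_c)=\Lambda_{ac}.
\end{equation}

\subsubsection{The short isotopies}

Given $\epsilon>0$, let
\[
\Psi_t=\Phi_\epsilon^{-1}\circ\Phi_{a(t)},\qquad a(t)=\epsilon+\epsilon(c-1)t,\qquad t\in[0,1].
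\]
This is a strict isotopy starting at the identity. By \eqref{eq:pair},
\[
\Psi_1(\Lambda_1)=\Phi_\epsilon^{-1}(\Lambda_{\epsilon c})=\Lambda_c .
\]
By \eqref{eq:key} and the strictness of $\Phi_\epsilon$,
\begin{equation}\label{eq:ham}
A\big(\partial_t\Psi_t(x,w)\big)=\epsilon(c-1)\,F(\kappa_{a(t)}(w)).
\end{equation}
Since $\kappa_{a(t)}(L)=L$, the path $\Psi_t(\Lambda_1)$ has length $\epsilon(c-1)\max|f|$ and oscillation energy $\epsilon(c-1)(\max f-\min f)$. As $\epsilon$ is arbitrary, (ii) follows. \qed

\subsection{Proof of Proposition \ref{prop:torus}}\label{sec:torus}

On $S^1\times\R$, with coordinates $\theta\in\R/2\pi\Z$ and $z$, consider
\[
k=z^2-2-\cos\theta,\qquad v=21-(3-2\sin\theta)z^2-(4+\cos\theta)\sin\theta .
\]
These functions have three properties:
\begin{enumerate}
\item[(a)] $v>0$ wherever $k\le0$, since there $z^2\le3$ and $v\ge21-15-5$;
\item[(b)] $v_z=-2(3-2\sin\theta)z$ vanishes only at $z=0$, where $k<0$;
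\item[(c)] $v_\theta=1+2k\cos\theta$ equals $1$ wherever $k=0$.
\end{enumerate}

\subsubsection{An immersed torus}

The surface $T=\{(\theta,z,u):u^2=v(\theta,z)\}$ is a torus, being a circle of ellipses. Map it to the symplectization of $(S^1\times\R^2,\d z+p\,\d\theta)$ by
\[
j(\theta,z,u)=(r,\theta,z,p),\qquad r=1+\delta uv_z,\qquad p=\delta uv_\theta/r,
\]
where $\delta>0$ is so small that $r>0$ on $T$. On $T$ we have $\d v=2u\,\d u$, so
\[
j^*\lambda=\d z+\delta u\,\d v=\d\big(z+\tfrac23\delta u^3\big).
\]

Where $u\ne0$, the functions $(\theta,z)$ are local coordinates on $T$. Where $u=0$, (a) and (b) give $v_z\ne0$. There $(\theta,u)$ are local coordinates, and so are $(\theta,r)$, because $\d r=\delta v_z\,\d u$. Thus $j$ is an exact Lagrangian immersion.

Two distinct points with the same image must have the form $(\theta,z,\pm u)$ with $u\ne0$. Comparing their $r$ coordinates gives $v_z=0$, so by (b) they lie in $\{k<0\}$.

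\subsubsection{Separating the double points}

Consider the complex function $\zeta=k+ip$ on $S^1\times\R^2$. Let
\[
Y=\{(\theta,z,p,\phi):\phi\in\R,\ \zeta\in\R_{>0}\,e^{i\phi}\}.
\]
This is a covering space of $\{\zeta\ne0\}$, and we give it the pulled-back contact form.

At points of $T$ with $k=0$, (a) and (c) show that $p$ is non-zero and has the sign of $u$. Hence $\zeta$ never vanishes along $j$. Choose its argument $\phi$ on $T$ as follows:
\[
\phi\in
\begin{cases}
[-\pi/2,\ \pi/2]&\text{on }\{k\ge0\},\\
[\pi/2,\ 3\pi/2]&\text{on }\{k\le0,\ u>0\},\\
[-3\pi/2,\ -\pi/2]&\text{on }\{k\le0,\ u<0\}.
\end{cases}
\]
By (a), these three sets are closed and cover $T$. The choices agree on the overlaps, by the sign of $p$ just noted. So $\phi$ is continuous, hence smooth, and $(j,\phi):T\to SY$ is an exact Lagrangian immersion.

If two distinct points have the same image under $j$, then one has $\phi>\pi/2$ and the other has $\phi<-\pi/2$. Thus $(j,\phi)$ is injective, and is an embedding because $T$ is compact. \qed

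\subsection{Proof of Theorem \ref{thm:main} for arbitrary contact forms}\label{sec:incomplete}

If the Reeb flow of $\alpha_0$ is incomplete, \eqref{eq:Phi} need not be defined on all of $Q$. We avoid this by building a complete Reeb flow into $Y_1$.

Let $Y$ be exotic, for example the manifold of Proposition~\ref{prop:torus}, and set $Y_1=\R\times SY$ with the form $\d\tau-\lambda$. This is itself a contactization, so \S\ref{sec:complete} provides $L$, $f$, $c$ and strict contactomorphisms $\Phi_a,\Psi_t$ of $Y_1$. We choose the primitive $f$ to be positive.

\subsubsection{Extending by the identity}

For any $(Y_0,\alpha_0)$, writing $s$ for the radial coordinate of $SY_1$, we have
\[
Q=Y_0\times(0,\infty)\times Y_1,\qquad A=\alpha_0-s(\d\tau-\lambda).
\]
The maps $\id\times\Phi_a$ and $\id\times\Psi_t$ preserve $A$. Take a closed connected Legendrian $K'$ in the contact manifold $(Y_0\times(0,\infty)\times\R,\ \alpha_0-s\,\d\tau)$, and set
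\[
\widehat\Lambda_a=\{(x,s,\tau+af(y),ay):(x,s,\tau)\in K',\ y\in L\}.
\]
On $\widehat\Lambda_a$ the form $A$ restricts to $-sa\,\d f+sa\,\d f=0$, so it is Legendrian. The Legendrians $\widehat\Lambda_1$ and $\widehat\Lambda_c$ lie over disjoint subsets of $SY$, which gives (i).

The computation proving \eqref{eq:pair} shows that $(\id\times\Phi_a)(\widehat\Lambda_b)=\widehat\Lambda_{ab}$ for $b\in\{1,c\}$. Hence $\id\times\Psi_t$ carries $\widehat\Lambda_1$ to $\widehat\Lambda_c$. The contact Hamiltonian of this path is $-s$ times \eqref{eq:ham}, and $s$ is bounded on $K'$. This gives (ii).

\subsubsection{The manifold $Y_1$ is exotic}

This last check is an instance of Gromov's figure-eight trick \cite{Gro85}. The substitution $w\mapsto sw$ identifies $SY_1$ with $((0,\infty)\times\R\times SY,\ s\,\d\tau-\lambda)$. Put $g(\theta)=c+1+(c-1)\sin^3\theta$, and map $S^1\times L$ into this space by
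\[
s=C+3(c-1)f(y)\sin\theta\cos\theta,\qquad\tau=\cos\theta,\qquad w=g(\theta)y,
\]
with $C$ so large that $s>0$. The Liouville form pulls back to $\d(C\tau-gf)$.

The map is an immersion: it embeds each $\{\theta\}\times L$, and at every point either $\d\tau$ or $\d s$ is a non-zero multiple of $\d\theta$. Two distinct points with the same image must be $(\theta,y)$ and $(-\theta,y')$ with $\sin\theta\ne0$. Since $f>0$, comparing their $s$ coordinates forces $\cos\theta=0$. Their $w$ coordinates then lie one in $2L$ and one in $2cL$, which are disjoint. So the map is an exact Lagrangian embedding, and the proof of Theorem~\ref{thm:main} is complete. \qed

\begin{thebibliography}{DRS21}

\bibitem[Can23]{Can23} D.~Cant, \emph{Remarks on the oscillation energy of Legendrian isotopies}, arXiv:2301.06205.

\bibitem[Che00]{Che00} Yu.~V.~Chekanov, \emph{Invariant Finsler metrics on the space of Lagrangian embeddings}, Math. Z. \textbf{234} (2000), 605--619.

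\bibitem[dPN26]{dPN26} \'A.~del Pino G\'omez and L.~Nakamura, \emph{The size of an overtwisted disk}, arXiv:2610.35755.

\bibitem[DR23]{DR23} G.~Dimitroglou Rizell, \emph{Exact Lagrangians in four-dimensional symplectisations}, arXiv:2302.02749.

\bibitem[DRS21]{DRS21} G.~Dimitroglou Rizell and M.~G.~Sullivan, \emph{The persistence of a relative Rabinowitz-Floer complex}, arXiv:2111.11975.

\bibitem[Gro85]{Gro85} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[Mul90]{Mul90} M.-P.~Muller, \emph{Une structure symplectique sur $\R^6$ avec une sph\`ere lagrangienne plong\'ee et un champ de Liouville complet}, Comment. Math. Helv. \textbf{65} (1990), 623--663.

\bibitem[Mur13]{Mur13} E.~Murphy, \emph{Closed exact Lagrangians in the symplectization of contact manifolds}, arXiv:1304.6620.

\bibitem[Nak23]{Nak23} L.~Nakamura, \emph{Legendrians with vanishing Shelukhin-Chekanov-Hofer metric}, arXiv:2301.07575.

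\bibitem[RZ20]{RZ20} D.~Rosen and J.~Zhang, \emph{Chekanov's dichotomy in contact topology}, Math. Res. Lett. \textbf{27} (2020); arXiv:1808.08459.

\bibitem[She17]{She17} E.~Shelukhin, \emph{The Hofer norm of a contactomorphism}, J. Symplectic Geom. \textbf{15} (2017), 1173--1208.

\end{thebibliography}

\end{document}
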